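# An upper limit for the charge of boson stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how large the charge parameter $q$ of a boson star can be for a given field mass $m$. López and Alcubierre found numerically that spherical ground states survive slightly beyond the Newtonian critical value $q=m$, and disappear at $q\simeq1.045\,m$. We prove that an upper limit holds for all static solutions. With no spatial symmetry, any nodal structure and any convex self-interaction, the frequency satisfies $\omega>\sqrt3\,q/2$, so that $q<2m/\sqrt3$. The same argument bounds the ratio of total mass to total charge on both sides, and shows that the lapse of every critical or super-critical star falls below $2/3$. For spherical stars without self-interaction we lower the limit to $q<9m/8$, for any number of nodes. This rules out the disputed configurations with $q\simeq1.131\,m$ reported by Pugliese et al.

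## I. INTRODUCTION

A massive complex scalar field can be held together by its own gravity in a regular configuration with a static geometry. These boson stars go back to Kaup [1] and to Ruffini and Bonazzola [2] (see [3] for a review). Besides the spherical ground state there are spherical excited states, whose existence was proved by Bizoń and Wasserman [4], as well as static multipolar stars [5] and the multi-field $\ell$-boson stars [6].

Here we ask how much electric charge the field can carry. Jetzer and van der Bij [7] argued that solutions should end at $q=m$, where the Coulomb and Newton forces between two bosons balance. Whinnett and Torres [8] derived this limit for weak fields, but in full general relativity it is exceeded. In the usual normalization $\tilde q=q/(\sqrt2\,m)$, with critical value $1/\sqrt2$, Pugliese et al. [9] reported nodeless solutions up to $\tilde q=0.8$. They also suggested that excited states might exist where ground states do not.

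López and Alcubierre [10] could not reproduce the value $0.8$, which they attributed to an insufficient integration range. They found super-critical ground states only for $\tilde q\lesssim0.739$. None of these had small amplitude, all were unbound, and all had total charge $Q$ below the total mass $M$. Brihaye and Hartmann [11] later located the endpoint at $\tilde q=0.73995$, and similar narrow windows have been found for Proca and Dirac stars [12,13].

These limits come from following particular spherical branches numerically. They leave open whether excited, non-spherical or disconnected families exist at much larger $q$. No-go theorems such as [14] concern fields with no time dependence, and we know of no published proof of a bound on $q/m$ for strong fields.

We give such a proof here. Choosing signs so that $q>0$ and $\omega\ge0$, we show that every static charged boson star, as defined in Section III and with no spatial symmetry, satisfies

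$$\omega>\frac{\sqrt3}{2}\,q,\qquad\text{and hence}\qquad \frac qm<\frac2{\sqrt3}\quad(\tilde q<0.8165). \tag{1}$$

Its mass and charge obey

$$\frac\omega q<\frac MQ\le\frac{4\omega+\sqrt{4\omega^2-3q^2}}{3q}. \tag{2}$$

If $q\ge\omega$, and in particular if $q\ge m$, its lapse satisfies

$$\min\alpha<\frac{2\omega^2}{q^2+2\omega^2}\le\frac23 . \tag{3}$$

For spherical stars without self-interaction, and with any number of nodes, we prove the stronger bound

$$\frac qm<\frac98\quad(\tilde q<0.7955). \tag{4}$$

This decides the disagreement about $\tilde q=0.8$ in favor of [10].

The proof of (1)–(3) starts from a current that is conserved in static electrovacuum, of the kind used by Israel [15] and Heusler [16] for black holes. The new ingredient is a truncation that gives its scalar source a definite sign. The proof of (4) uses invariant regions for the radial equations, in the spirit of the compactness bounds of Bondi [17] and of Karageorgis and Stalker [18].

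Sections II and III fix the model and the class of solutions, and Section IV treats the total mass and charge. We prove (1)–(3) in Section V and (4) in Section VI. Section VII discusses the scope of the results.

## II. THE EINSTEIN–MAXWELL–KLEIN–GORDON SYSTEM

We follow the conventions of [10], with $G=c=\hbar=1$, but allow a self-interaction:

$$S=\int\left(\frac R{16\pi}-\frac12\Big[(\mathcal D_\mu\phi)^*\mathcal D^\mu\phi+V(|\phi|^2)\Big]-\frac{\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}}{16\pi}\right)\sqrt{-g}\,d^4x . \tag{5}$$

Here $\mathcal D_\mu=\nabla_\mu+iqA_\mu$ with $q\neq0$, and $\mathcal F_{\mu\nu}$ is the Faraday tensor. Write $\dot V=dV/d|\phi|^2$. We assume that $V$ is a smooth convex function of $|\phi|^2$ with $V(0)=0$ and $\dot V(0)=m^2>0$. Then

$$|\phi|^2\,\dot V\ \ge\ V\ \ge\ m^2|\phi|^2 . \tag{6}$$

This covers the free field of [9,10] and every repulsive quartic coupling.

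## III. STATIC CHARGED BOSON STARS

### A. Ansatz and boundary conditions

By a static charged boson star we mean a smooth solution on $\mathbb R\times\Sigma$ of the form

$$ds^2=-\alpha^2dt^2+\gamma_{ij}dx^idx^j,\qquad A_\mu dx^\mu=-F\,dt,\qquad \phi=\phi_0\,e^{i\omega t}, \tag{7}$$

where $\alpha>0$, $\gamma_{ij}$, $F$ and the real function $\phi_0\not\equiv0$ are independent of time. The manifold $\Sigma$ is connected, has no boundary, and consists of a compact set and one asymptotically flat end. On this end we require

$$\gamma_{ij}=\delta_{ij}+O(r^{-1}),\quad \alpha=1-\frac Mr+o(r^{-1}),\quad F=\frac Qr+o(r^{-1}),\quad \phi_0=O(r^{-1}), \tag{8}$$

and each expansion may be differentiated once. As in [10], we impose the bound state condition $|\omega|\le m$. The symmetries $(q,A_\mu)\to(-q,-A_\mu)$ and $(\phi,A_\mu)\to(\phi^*,-A_\mu)$ let us take $q>0$ and $\omega\ge0$.

### B. Gauss constraint, lapse and Klein–Gordon equations

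Define

$$b=\frac\omega q,\qquad u=b-F,\qquad P=4\pi q^2\phi_0^2,\qquad \kappa^2=\frac{V}{q^2\phi_0^2},$$

with $\kappa=m/q$ where $\phi_0=0$. By (6), $\kappa\ge m/q\ge b$. Let $D_i$ be the covariant derivative of $\gamma_{ij}$, and set $Lf=\alpha D^i(\alpha^{-1}D_if)$.

The electric field is $E_i=D_iu/\alpha$, so the Gauss constraint reads

$$Lu=Pu . \tag{9}$$

The static lapse equation is $D^iD_i\alpha=4\pi\alpha(\rho+S^i{}_i)$, where the energy density and the trace of the stress add up to $|E|^2/4\pi+2q^2u^2\phi_0^2/\alpha^2-V$. It can be written as

$$L\alpha^2=2|Du|^2+2P\,(2u^2-\kappa^2\alpha^2). \tag{10}$$

The Klein–Gordon equation is

$$D^i(\alpha D_i\phi_0)=\alpha\left(\dot V-\frac{q^2u^2}{\alpha^2}\right)\phi_0 . \tag{11}$$

The maximum principle for (9) gives $0\le u\le b$. If $qu\le m\alpha$ held everywhere, the maximum principle for (11) would give $\phi_0\equiv0$. Therefore

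$$qu>m\alpha\quad\text{at some point}. \tag{12}$$

In particular $u\not\equiv0$. The strong maximum principle, applied to (9) and then to $LF=-Pu$, now gives

$$0<u<b,\qquad F>0\qquad\text{on }\Sigma . \tag{13}$$

## IV. TOTAL MASS AND CHARGE

Integrating (9) gives $Q=qN>0$, where $N=\int qu\,\phi_0^2\,\alpha^{-1}\,d\Sigma$ is the particle number.

To find the mass, we remove the gradient term from (10) by introducing

$$W=1-b^2+u^2-\alpha^2,\qquad LW=-2P\,(u^2-\kappa^2\alpha^2). \tag{14}$$

By (8), $W=2(M-bQ)/r+o(r^{-1})$. We integrate $\alpha^{-1}LW$ over large balls and use (11) multiplied by $\phi_0$. The scalar boundary term tends to zero, and we obtain

$$M-bQ=\int\alpha\left(|D\phi_0|^2+\phi_0^2\,\dot V-V\right)d\Sigma>0 . \tag{15}$$

This is the lower bound in (2).

## V. BOUNDS WITHOUT SPATIAL SYMMETRY

### A. A divergence identity

Since $F>0$, the function $\sigma=W/(2F)$ is smooth on $\Sigma$. By (15),

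$$\sigma\to\frac MQ-b>0\qquad\text{as } r\to\infty . \tag{16}$$

Forming $F\,LW-W\,LF$ from (9) and (14), we find

$$D^i\!\left(\frac{F^2}\alpha D_i\sigma\right)=\frac{PF}\alpha\,T,\qquad T:=u(\sigma-u)+\kappa^2\alpha^2 . \tag{17}$$

Although $T$ need not have one sign, this identity yields the following principle.

*Let $\sigma_0$ be a constant. If $T>0$ wherever $\sigma>\sigma_0$, then $\sigma\le\sigma_0$ everywhere.*

To prove it, choose a smooth bounded function $\Phi$ that vanishes on $(-\infty,\sigma_0]$ and has positive derivative on $(\sigma_0,\infty)$. Then

$$D^i\!\left(\Phi(\sigma)\frac{F^2}\alpha D_i\sigma\right)=\frac1\alpha\left[\frac{d\Phi}{d\sigma}F^2|D\sigma|^2+\Phi(\sigma)PFT\right].$$

We have $2F^2D_i\sigma=FD_iW-WD_iF=O(r^{-3})$, so the left-hand side integrates to zero. Both terms on the right are non-negative, so both vanish. The vanishing of the first shows that $\Phi(\sigma)$ is constant. If this constant were positive, then $T>0$ everywhere, and the second term would force $P\equiv0$. Hence $\Phi(\sigma)=0$, as claimed.

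### B. Sign of the source

We now show that $T>0$ at every point where

$$\sigma>0\qquad\text{and}\qquad g(\sigma):=3\sigma^2-2b\sigma+1-b^2\ge0 . \tag{18}$$

If $u\le\sigma$, this is immediate from (17). Suppose then that $\sigma<u<b$. The definition of $\sigma$ gives $\alpha^2=1-(b-u)(b+u+2\sigma)$. Since $\kappa\ge b$,

$$T\ge f(u):=u(\sigma-u)+b^2\big[1-(b-u)(b+u+2\sigma)\big].$$

Regard $f$ as a quadratic in $u$ at fixed $\sigma$. Its values at the ends of the interval are

$$f(\sigma)=b^2g(\sigma)\ge0,\qquad f(b)=b\sigma>0 .$$

For $b\le1$ it is concave. For $b>1$ its derivative $(1+2b^2)\sigma+2(b^2-1)u$ is positive. In both cases $f>0$ on $(\sigma,b)$.

### C. Frequency, mass and redshift

If $b^2\le3/4$, then $g(\sigma)=3(\sigma-b/3)^2+1-4b^2/3$ is never negative. The principle above, with $\sigma_0=0$, then gives $\sigma\le0$, contradicting (16). Hence $b>\sqrt3/2$, which proves (1).

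We may now take $\sigma_0=(b+\sqrt{4b^2-3})/3$, the larger root of $g$. Then $\sigma\le\sigma_0$ everywhere, and (16) gives the upper bound in (2).

Finally, let $b\le1$. By (16) and the same principle, there is a point where $\sigma>0$ and $T\le0$. At this point

$$0<u\sigma\le u^2-b^2\alpha^2=2b^2\sigma(b-u)-(1-b^2)(b^2-u^2)\le2b^2\sigma(b-u).$$

It follows that $b\alpha<u\le2b^3/(1+2b^2)$, which proves (3).

## VI. SPHERICALLY SYMMETRIC STARS

So far we have not used the equations for the spatial metric. We now use them to prove (4). All decimals in this section are exact numbers used as bounds.

Take $V=m^2|\phi|^2$, so that $\kappa=m/q$ is constant, and use the polar-areal gauge

$$ds^2=-\alpha^2dt^2+A\,dr^2+r^2d\Omega^2$$

with a regular origin. Suppose, for a contradiction, that a star exists with $q/m\ge9/8$. By (1),

$$\frac{\sqrt3}2<b\le\kappa\le\frac89 . \tag{19}$$

The ratio $u/\alpha$ exceeds $\kappa$ somewhere by (12), and it tends to $b\le\kappa$ at infinity. We will show that the field equations do not allow this descent.

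### A. Radial equations

A prime denotes $d/d\tau=rA^{-1/2}d/dr$, so the origin is at $\tau=-\infty$. Define

$$w=A^{-1/2},\quad a=\frac{\alpha'}\alpha,\quad e=\frac{u'}\alpha,\quad y=\frac u\alpha,\quad H=w+a,$$

$$p^2=4\pi\phi_0'^{\,2},\qquad \mathcal P=r^2P,\qquad j=\mathcal P\,(y^2-\kappa^2).$$

The definition of $y$ and equations (9) and (10) give

$$y'=e-ya,\qquad e'=-we+\mathcal Py,\qquad a'=-Ha+e^2+\mathcal P(2y^2-\kappa^2). \tag{20}$$

The Hamiltonian constraint and the polar slicing condition are

$$2w'=1-w^2-e^2-p^2-\mathcal P(y^2+\kappa^2),\qquad 2wa=1-w^2-e^2+p^2+j . \tag{21}$$

Together these equations imply

$$H'=1-H^2+2j,\qquad H^2=1+a^2-e^2+p^2+j . \tag{22}$$

By uniqueness for the linear radial equation (11), $\phi_0$ is nonzero at the origin, and $p$ and $\mathcal P$ never vanish together for $r>0$. Since $(re)'=r\mathcal Py$, we have $e>0$ for $r>0$.

The function $X=1-w-\kappa e$ satisfies

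$$2X'+2X=p^2+\mathcal P(y-\kappa)^2+(1-\kappa^2)e^2+X^2\ge0 .$$

Thus $X\exp\tau$ is non-decreasing and vanishes at the origin, so that

$$w+\kappa e\le1 . \tag{23}$$

This is a local version of the Gibbons–Hull inequality [19].

### B. The descending interval

There are points $\tau_1$ where $y'<0$ and where $k:=y(\tau_1)$ exceeds $\kappa$ by as little as we like. Put $\delta_0=1-2\sqrt{1-k^2}$, so that $k^2=3/4+\delta_0/2-\delta_0^2/4$. Since $1-2\sqrt{17}/9<0.084$ and $1/2-0.084/4>0.45$, (19) allows us to fix $\tau_1$ with

$$0<\delta_0<0.084,\qquad \kappa^2\ge\frac34+0.45\,\delta_0 . \tag{24}$$

Let $I=(\tau_0,\tau_1]$ be the largest such interval on which $e<ka$. On $I$ we have $a>0$, and $y'<0$ wherever $y\ge k$. Hence $y\ge k$ and $y'<0$ on all of $I$. Define there

$$c=\sqrt{a^2-e^2}>0,\qquad J=a-ye .$$

By (22),

$$0\le j\le H^2-1-c^2,\qquad H>\sqrt{1+c^2}. \tag{25}$$

There are two possibilities for the inner end of $I$.

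*Case A: $\tau_0=-\infty$.* Expanding (20) at the origin gives

$$H\to1,\qquad c,\,J\to0,\qquad \frac ea\to\frac{y}{2y^2-\kappa^2}\bigg|_{r=0}\in(0,k]. \tag{26}$$

*Case B: $\tau_0$ is finite.* At $\tau_0$ we have $e=ka$ and $y>k$, so $0.458\,a<c<a/2$. Since $k\kappa>3/4$, (23) gives $a<4/3$ and $H\le1+a/4$. Therefore, at $\tau_0$,

$$c<\frac23,\qquad H\le1+0.6\,c,\qquad J<c\sqrt{1-k^2}<\frac c2 . \tag{27}$$

### C. Bounds on the field strength

We show that, throughout $I$,

$$c\ge2J,\qquad H^2<\frac52,\qquad J<\frac1{\sqrt5}. \tag{28}$$

From (20),

$$J'=-HJ+j,\qquad c'=-Hc+2j+\varepsilon, \tag{29}$$

where

$$\varepsilon=\frac{\mathcal P}c\Big[a(2y^2-\kappa^2)-ey-2c(y^2-\kappa^2)\Big].$$

We first check that $\varepsilon\ge0$. Let $s=e/a<y$. If $s^2\ge3/4$, then $2c\le a$ and the bracket is at least $ay(y-s)$. Otherwise we use $2c\le a(2-s^2)$, so the bracket is at least

$$a\big[(ys)^2-ys+\kappa^2(1-s^2)\big].$$

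For $s^2\le1/2$ this is at least $a(-1/4+3/8)$. For $1/2\le s^2\le3/4$ we have $ys\ge s^2\ge1/2$, and it is at least $a(1-s^2)(\kappa^2-s^2)\ge0$.

Since $(r\alpha)'=Hr\alpha$, we get $[r\alpha(c-2J)]'=r\alpha\varepsilon\ge0$. With (26) or (27), this proves $c\ge2J$.

For the second bound, set

$$n=H-c>0,\qquad \mu=\frac cn,\qquad \Psi=4n^2(2+\mu)+\mu^2-8 .$$

By (22), (25) and (29),

$$n'=1-n^2(1+\mu)-\varepsilon,\qquad n\mu'=2j-\mu+(1+\mu)\varepsilon,\qquad j\le n^2(1+2\mu)-1 .$$

It follows that

$$n\Psi'\le \Gamma+\varepsilon\big[2\mu(1+\mu)-4n^2(3+\mu)\big],$$

$$\Gamma:=8(1+\mu+\mu^2)\,n^2(1-n^2)-2\mu(2+\mu).$$

Suppose that $\Psi\ge0$ and $\mu\le4/3$. The coefficient of $\varepsilon$ is then at most $3\mu^2+2\mu-8\le0$. If $\mu>1$, the inequality $n^2(1-n^2)\le1/4$ gives $\Gamma\le2-2\mu<0$. If $\mu\le1$, then $n^2\ge(8-\mu^2)/(8+4\mu)>1/2$, and substituting this lower bound gives

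$$\Gamma\le-\frac{\mu^2\,(8-12\mu+\mu^2+5\mu^3+\mu^4)}{2(2+\mu)^2}<0 .$$

Here we used $8-12\mu+5\mu^3\ge8-16/\sqrt5>0$. We have shown that

$$\Psi'<0\qquad\text{whenever }\Psi\ge0\text{ and }\mu\le4/3 . \tag{30}$$

Now $H^2<5/2$ near $\tau_0$. Suppose that it first reaches $5/2$ at $\tau_*\in I$. On $(\tau_0,\tau_*]$ we have

$$\Psi\le\psi(\mu):=\frac{10(2+\mu)}{(1+\mu)^2}+\mu^2-8,$$

with equality at $\tau_*$. At that point $0\le H'\le H^2-1-2c^2$, so $c^2\le3/4$ and $\mu<1.22$. The function $\psi$ decreases on $[0,1.22]$, and

$$\psi(1.22)>0.02,\qquad \psi(4/3)<0 .$$

Thus $\Psi(\tau_*)>0.02$. Moving inwards from $\tau_*$, $\mu$ cannot reach $4/3$ while $\Psi\ge0$, so (30) shows that $\Psi>0.02$ all the way to $\tau_0$.

In Case A, however, $\Psi\to0$. In Case B, (25) and (27) give $n\le1-0.4c$ and $n^2\ge(\sqrt{1+c^2}-c)^2>2/7$ at $\tau_0$. Hence

$$\Psi=8n^2+4nc-8+\frac{c^2}{n^2}\le-\frac{12}5c+\frac73c<0 .$$

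Both cases are contradictory, so $H^2<5/2$ on $I$.

Finally, $J<1/3$ near $\tau_0$. At a point where $J=1/\sqrt5$ we would have

$$J'\le H^2-HJ-1-4J^2\le\frac7{10}-\frac1{\sqrt2}<0 ,$$

so $J$ cannot reach this value. This completes the proof of (28).

### D. An invariant region

On $I$ define

$$z=\frac ac>1,\qquad v=z-1,\qquad x=\frac Jc,\qquad \delta=1-2x\ge0,\qquad \eta=\frac c{\sqrt{1+c^2}} .$$

In these variables

$$y^2=\frac{(z-x)^2}{z^2-1}=1-x^2+\frac{(1-xz)^2}{z^2-1},\qquad y'=-\frac{c\,(1-xz)}{\sqrt{z^2-1}} . \tag{31}$$

In particular $xz<1$ on $I$. Introduce also

$$B=\kappa^2(z^2-1)-(z-x)(z-2x)=\frac{e\,[\,ay-(2y^2-\kappa^2)e\,]}{c^2},\qquad \Xi=\frac{\mathcal P}{c\,(z^2-1)}\ge0 . \tag{32}$$

Equations (20) and (29) then become

$$c'=-Hc+c\,\Xi\,(z-x-zB),\qquad z'=(z^2-1)(c+\Xi B),\qquad \delta'=2\,\Xi B\,(1-xz). \tag{33}$$

Let $U$ be the set of points of $I$ where

$$\delta<\delta_0\qquad\text{and}\qquad \Lambda:=\frac{z-1}{z+1}\,\frac{1+\eta}{1-\eta}>\frac{3\delta}{1-3\delta}. \tag{34}$$

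We will prove that $U=I$, and that this is incompatible with both Case A and Case B. Write $\Delta=\delta(1-3\delta)$ and $z_1=1/(1-6\delta)$. For $0\le\delta\le\delta_0$ we have

$$0.458<x\le\frac12,\qquad \Delta<0.063,\qquad xz_1<0.924,\qquad v<1.2 . \tag{35}$$

*Step 1: $\tau_1\in U$.* At $\tau_1$ we have $J=a-ke>0$, and (31) gives $k^2>1-x^2$. Hence $\delta<\delta_0$. If $z<z_1$, then (31) and (35) would give

$$k^2>\frac34+\frac\delta2-\frac{\delta^2}4+\frac{(1-11\delta)^2}{48\Delta}\ \ge\ \frac34+\frac\delta2-\frac{\delta^2}4+\frac{(1-11\delta)^2}{3.1}.$$

The last expression decreases on $[0,0.084]$ and exceeds $k^2$ at $\delta=\delta_0$, so this is impossible. Thus $z\ge z_1$. Since $(z_1-1)/(z_1+1)=3\delta/(1-3\delta)$ and $\eta>0$, (34) holds at $\tau_1$.

*Step 2: $B>0$ wherever the non-strict form of (34) holds.* By (28), $c=J/x<2/[\sqrt5\,(1-\delta)]$, and therefore

$$\eta\le\frac2{\sqrt{9-10\delta+5\delta^2}}\le\frac6{9-5\delta}. \tag{36}$$

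Solving $\Lambda\ge3\delta/(1-3\delta)$ for $v$, we get

$$v\ \ge\ \frac{6\delta(1-\eta)}{1+\eta-6\delta}\ \ge\ \frac{6\delta(3-5\delta)}{15-59\delta+30\delta^2}\ \ge\ v_-:=\delta\,(1.2+2.7\delta+8\delta^2). \tag{37}$$

The last inequality reduces to $0.3\delta+3.3\delta^2+391\delta^3\ge240\delta^4$. Next, (24) and (32) give

$$B\ \ge\ B_0(v):=(1-0.6\delta)\,v-\frac{v^2}4-\frac{\delta(1+\delta)}2 . \tag{38}$$

The function $B_0$ is concave and strictly increasing on $[0,1.2]$. Using $v_-\le1.5\,\delta$ in the negative terms, we find

$$B_0(v_-)\ge v_--\frac\delta2-2\delta^2=\delta\,(0.7+0.7\delta+8\delta^2). \tag{39}$$

Hence $B>0$ whenever $0\le\delta\le\delta_0$, $v\ge v_-$ and $0<v\le1.2$. By (33), it follows that $\delta'\ge0$ on $U$.

*Step 3: the boundary of $U$.* Consider a point where $\delta\le\delta_0$ and $\Lambda=3\delta/(1-3\delta)$. There $\delta>0$, and (33) gives

$$\left[\ln\frac{\Lambda\,(1-3\delta)}{3\delta}\right]'=2(c-H\eta)-\frac{2\,\Xi}\Delta K, \tag{40}$$

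where

$$K=B\,(1-xz-\Delta+\lambda z)-\lambda\,(z-x),\qquad \lambda=\eta\Delta .$$

The first term on the right of (40) is strictly negative by (25). We show that $K>0$.

The boundary equation is equivalent to $z_1-z=\eta(zz_1-1)$, so $z<z_1$. Since $xz_1+\Delta<1$ by (35),

$$1-xz-\Delta\ \ge\ x(z_1-z)\ \ge\ x\eta\,(z^2-1)>0 . \tag{41}$$

If $v\ge1/2$, then $B\ge B_0(1/2)>0.36$ and $z^2-1\ge z-x$. Hence

$$K\ge\eta\,(z-x)\,(0.36\times0.458-0.063)>0 .$$

Now let $v_-\le v\le1/2$. By (41) we may replace $B$ by $B_0(v)$. By (36),

$$0\le\lambda\le\lambda_m:=\delta\left(\frac23-1.6\,\delta\right)<0.045 .$$

The resulting expression is affine in $\lambda$ and positive at $\lambda=0$. It therefore suffices to prove the positivity of

$$K_0(v)=B_0(v)\,(1-xz-\Delta+\lambda_mz)-\lambda_m(z-x).$$

At fixed $\delta$, the function $B_0$ is concave and increasing, while the factor multiplying it is positive, affine and decreasing on $[v_-,1/2]$. So $K_0$ is concave, and only the two endpoints need to be checked. At the upper one,

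$$K_0(1/2)>0.36\times0.187-0.045\times1.05>0 .$$

At $v=v_-$, the factor multiplying $B_0$ is at least $0.5-0.6\delta$, and $z-x\le0.5+2\delta$. With (39), this gives

$$\frac{K_0(v_-)}\delta\ \ge\ (0.7+0.7\delta+8\delta^2)(0.5-0.6\delta)-\left(\frac23-1.6\delta\right)(0.5+2\delta)\ \ge\ \frac1{60}-0.61\,\delta+6\delta^2 .$$

The last quadratic has discriminant $0.3721-0.4<0$, so it is positive. Thus $K>0$, and the derivative (40) is strictly negative.

*Step 4: the contradiction.* If $U\ne I$, Step 1 shows that there is a largest $\tau_*<\tau_1$ in $I\setminus U$. By Step 2, $\delta(\tau_*)\le\delta(\tau_1)<\delta_0$, so $\Lambda=3\delta/(1-3\delta)$ at $\tau_*$. By Step 3, the points just after $\tau_*$ also lie outside $U$, contrary to the choice of $\tau_*$. Hence $U=I$.

In Case B, (27) gives $\delta>\delta_0$ at $\tau_0$, which contradicts $U=I$. In Case A, (26) shows that $v$ and $\delta$ have limits at the origin, with $v>0$. These limits satisfy $0\le\delta\le\delta_0$ and $v_-\le v\le1.2$, so $B$ has a positive limit by Step 2. But (26) and the second expression in (32) give $B\to0$.

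Both cases are impossible, and (4) is proved. The argument uses no assumption on the sign or monotonicity of $\phi_0$.

## VII. DISCUSSION AND CONCLUSIONS

We have proved that the super-critical range of charges found numerically in [10] is bounded for all static stars. No choice of shape, nodal structure or convex self-interaction allows $q/m$ to reach $2/\sqrt3$. For the spherical free field the ratio cannot reach $9/8$, so neither ground states nor excited states exist at $\tilde q=0.8$.

Equation (3) explains the absence of weak-field super-critical solutions. Every star with $q\ge m$ contains a region where the gravitational redshift $1/\alpha-1$ exceeds $1/2$, however close $q$ is to $m$.

The arguments of Sections III–V also apply to several fields with common $m$, $q$ and $\omega$, with $\phi_0^2$ replaced by the sum of their squared moduli. Equations (1)–(3) therefore hold for charged $\ell$-boson stars with any $\ell$. Some restriction on the potential is needed, since the numerical solutions of [11] with a concave potential exceed (1).

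Our constants do not reach the numerical ground state endpoint $\tilde q=0.73995$, and we do not claim that they are optimal. Equations (1) and (2) give $Q<2M/\sqrt3$ with no spatial symmetry, which is weaker than the inequality $Q<M$ observed in [10] for spherical ground states. Rotating stars carry magnetic fields and lie outside the ansatz (7), so they would require a separate argument.
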